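\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand\phi{\varphi}
\renewcommand\emptyset{\varnothing}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathcal{E}}
\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\bc{\mathbf{c}}
\newcommand\one{\mathbf{1}}
\newcommand\half[2]{\mathbb{H}_{#1}{#2}}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{$h^\ast$-polynomials of Minkowski sums}
\author{Claude}
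\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beck, Jochemko and McCullough proved that a Minkowski sum of lattice segments has a real-rooted $h^\ast$-polynomial. We extend this to summands of all dimensions: if $Q_1,\dots,Q_m$ are arbitrary lattice polytopes and $r_i\ge\dim Q_i$, then the $h^\ast$-polynomial of $r_1Q_1+\dots+r_mQ_m$ with respect to any combinatorially positive valuation has only real roots, and its coefficients peak in the middle. The bound $r_i\ge \dim Q_i$ is optimal for summands of every dimension, already for counting lattice points. Dilates may also be replaced by polytopes whose edges are long in terms of their own dimension. In contrast, the sum of a unit cube and a single lattice tetrahedron need not have a real-rooted $h^\ast$-polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a $d$-dimensional {\bf lattice polytope}, that is, a polytope with integer vertices. By a theorem of Ehrhart, the number of lattice points in $nP$ is a polynomial in $n$. McMullen~\cite{McM77} showed the same for $\phi(nP)$, where $\phi$ is any translation-invariant valuation. The {\bf $h^\ast$-polynomial} $h^\phi(P)(t)=h_0+h_1t+\dots+h_dt^d$ is defined by
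\[
\sum_{n\ge0}\phi(nP)\,t^n \ = \ \frac{h^\phi(P)(t)}{(1-t)^{d+1}}\,,
\]
and $\phi$ is {\bf combinatorially positive}~\cite{JS18} if its coefficients are nonnegative for every $P$. The basic example is the number of lattice points, in which case we speak of the {\bf Ehrhart $h^\ast$-polynomial}.

A {\bf lattice zonotope} is a Minkowski sum of lattice segments. Our starting point is the main theorem of Beck, Jochemko and McCullough.

\begin{thm}[{\cite[Theorem 1.2]{BJM}}]\label{thm:BJM}
If $Z$ is a $d$-dimensional lattice zonotope and $\phi$ is combinatorially positive, then $h^\phi(Z)(t)$ is real-rooted, with a peak at $\lfloor d/2\rfloor$ or $\lceil d/2\rceil$.
\end{thm}

Br\"and\'en and Solus~\cite{BS} refined this for zonotopes with an interior lattice point. The proof of Theorem~\ref{thm:BJM} expands $\phi(nZ)$ with nonnegative coefficients in the basis $n^j(n+1)^{d-j}$, a property now called magic positivity. For counting lattice points, this method has been extended to sums $\sum_S y_S\conv\{e_i:i\in S\}$ of coordinate simplices, by Avila, Ferroni and Morales~\cite{AFM} for large $y_S$ and by Li~\cite{Li} when every nonzero $y_S$ is at least $|S|-1$. In another direction, Jochemko~\cite{Joc} proved that $h^\phi(rQ)(t)$ is real-rooted for $r\ge\deg h^\phi(Q)$. In particular this holds for $r\ge\dim Q$, as conjectured for lattice points by Beck and Stapledon~\cite{BeSt}. These results do not combine formally, since Minkowski sums do not preserve real-rootedness \cite[Remark 3.6]{FH}.

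Our first main theorem allows any number of summands, of any shapes and dimensions and in any relative position.

\begin{thm}\label{thm:main}
Let $Q_1,\dots,Q_m$ be lattice polytopes, let $r_i\ge\dim Q_i$ be integers, and let
\[
P \ = \ r_1Q_1+\dots+r_mQ_m
\]
have dimension $d$. For every combinatorially positive valuation $\phi$, the polynomial $h^\phi(P)(t)$ has only real roots. Moreover,
\begin{equation}\label{eq:peak}
h_0\le\dots\le h_{\lfloor d/2\rfloor}\qquad\text{and}\qquad h_{\lfloor d/2\rfloor+1}\ge\dots\ge h_d\,.
\end{equation}
\end{thm}

Zonotopes are the case $\dim Q_i=r_i=1$ (for their peak see Remark~\ref{rem:peak}), and $m=1$ is the Beck--Stapledon bound. The dilation factors depend neither on $d$ nor on $m$. Magic positivity fails in this class: the third dilate of a tall Reeve tetrahedron even has a negative Ehrhart coefficient. Higashitani~\cite{Hig} showed that the polytopes in Theorem~\ref{thm:main} have the integer decomposition property. They thus form a class for which the unimodality conjecture attributed to Stanley is true; the general conjecture was recently disproved by Ferroni~\cite{Fer}.

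Our second result says that the bound is optimal, even for counting lattice points.

\begin{thm}\label{thm:sharp}
For all integers $1\le r<k$ there are $k$-dimensional lattice simplices $Q_1,\dots,Q_{2k}$ such that the Ehrhart $h^\ast$-polynomial of $rQ_1+\dots+rQ_{2k}$ is not real-rooted.
\end{thm}

Our third result removes the requirement that the summands be dilates, at the cost of a much larger bound, which we do not expect to be optimal.

\begin{thm}\label{thm:edges}
Let $P=R_1+\dots+R_m$ be a sum of lattice polytopes of dimensions $d_1,\dots,d_m$. Suppose that each $R_i$ is either a dilate $r_iQ_i$ as in Theorem~\ref{thm:main} or has only edges of lattice length at least $(2d_i)^{2d_i+3}$. Then the conclusions of Theorem~\ref{thm:main} hold for $P$.
\end{thm}

Nill~\cite{Nill} proved that the Ehrhart $h^\ast$-polynomial of $P$ is real-rooted once the lattice width of $P$ is large in terms of $\dim P$. In Theorem~\ref{thm:edges} the bounds are independent of $\dim P$, and $P$ may have width one.

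Finally, one might hope to extend Theorem~\ref{thm:BJM} to all polytopes that have a full-dimensional lattice zonotope as a summand. This is false.

\begin{thm}\label{thm:cube}
For some $d$ there is a lattice tetrahedron $Q\subset\R^d$ such that the Ehrhart $h^\ast$-polynomial of $Q+[0,1]^d$ satisfies $h_1^2<h_0h_2$. In particular, it is not real-rooted.
\end{thm}

The proof of Theorem~\ref{thm:main} has two parts. A suitably chosen half-open mixed subdivision writes $\phi(nP)$ as a nonnegative combination of products of binomial coefficients, subject to certain rank conditions (Section~\ref{sec:geometry}). These conditions force the corresponding numerator polynomials to have a common interlacer. The tool for this is a majorization theorem (Theorem~\ref{thm:major}), which strengthens a result of Br\"and\'en~\cite{Bra}. Theorems~\ref{thm:sharp} and~\ref{thm:cube} are proved in Section~\ref{sec:optimal}.

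\section{Preliminaries}

\subsection{Polynomials}
We regard the zero polynomial as real-rooted, and compare vectors entry by entry. The first lemma is the standard criterion of a common interlacer; see, e.g., \cite{CS}.

\begin{lem}\label{lem:common}
Let $f_1,\dots,f_N$ be real-rooted polynomials of degree $d$ with positive leading coefficients. Suppose that for all $1\le j<d$ and all $u,v$, the $j$-th smallest root of $f_u$ is at most the $(j+1)$-st smallest root of $f_v$. Then every nonnegative linear combination of $f_1,\dots,f_N$ is real-rooted.
\end{lem}

\begin{lem}\label{lem:ratio}
Let $\xi\le\xi'$ in $[-1,0]^d$. Let $h_i$ be the coefficient of $t^i$ in $\prod_j((1+\xi_j)t-\xi_j)$, and define $h'_i$ from $\xi'$ in the same way. Then $h_ih'_{i+1}\ge h_{i+1}h'_i$ for all $i$.
\end{lem}

\begin{proof}
By continuity we may assume that all entries lie in $(-1,0)$. The claim then says that $h_{i+1}/h_i$ increases with each $\xi_j$. If only $\xi_j$ changes and $g$ is the product of the other factors, then $h_ih'_{i+1}-h_{i+1}h'_i=(\xi'_j-\xi_j)(g_i^2-g_{i-1}g_{i+1})$, which is nonnegative by Newton's inequalities.
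\end{proof}

\subsection{Riemann sums}
A {\bf test function} is a continuous, weakly increasing function $\theta\colon[0,1]\to\R$ that is convex or concave. Put $M_k(\theta):=\frac1k\sum_{j=1}^k\theta(j/k)$. The next lemma is known \cite{Kuang,BJ}; we include the short proof.

\begin{lem}\label{lem:riemann}
Every test function satisfies $M_1(\theta)\ge M_2(\theta)\ge\dots\ge\int_0^1\theta$.
\end{lem}

\begin{proof}
Write $S_k=kM_k(\theta)$. If $\theta$ is convex, sum the inequalities
$\theta(\frac j{k+1})\le\frac j{k+1}\theta(\frac{j-1}k)+\frac{k+1-j}{k+1}\theta(\frac jk)$ over $1\le j\le k$ and use $\theta(0)\le S_k/k$. This gives
\[
S_{k+1} \ \le \ \frac{\theta(0)+(k+2)S_k}{k+1} \ \le \ \frac{k+1}kS_k\,.
\]
If $\theta$ is concave, sum $\theta(\frac jk)\ge\frac{k-j}k\theta(\frac j{k+1})+\frac jk\theta(\frac{j+1}{k+1})$ and use $\theta(1)\ge S_{k+1}/(k+1)$. This gives
\[
S_k \ \ge \ \frac{(k-1)S_{k+1}+\theta(1)}k \ \ge \ \frac k{k+1}S_{k+1}\,.
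\]
In both cases the sequence decreases, and its limit is the integral.
\end{proof}

\subsection{Translation-invariant valuations}\label{sec:valuations}
In this paper a {\bf valuation} is a real-valued function $\phi$ on lattice polytopes that is invariant under lattice translations and satisfies $\phi(\emptyset)=0$ and $\phi(P\cup Q)=\phi(P)+\phi(Q)-\phi(P\cap Q)$ whenever all four sets are lattice polytopes. By a theorem of McMullen~\cite{McM09}, $\phi$ extends additively to the group generated by the indicator functions of lattice polytopes. In particular, $\phi$ is defined on {\bf lattice sets}, by which we mean finite disjoint unions of relative interiors of lattice polytopes.

\begin{thm}[{\cite{JS18}}]\label{thm:JS}
A valuation $\phi$ is combinatorially positive if and only if $\phi(\relint\sigma)\ge0$ for all lattice simplices $\sigma$.
\end{thm}

By triangulating, such a valuation is nonnegative on all lattice sets. If $A$ and $B$ are lattice sets in complementary rational subspaces $L$ and $L'$, then $A+B$ is a lattice set whose indicator function is the product of those of $A$ and $B$. Hence, for fixed $B$, the map $A\mapsto\phi(A+B)$ is the extension of a valuation on the lattice polytopes in $L$.

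\subsection{Half-open polytopes}
Let $F$ be a polytope or a polyhedral cone, and let $L(F)$ denote the linear space parallel to $\aff F$. For a point $q\in\aff F$ that lies on no facet hyperplane, the {\bf half-open} set
\[
\half qF \ := \ \{p\in F:\ p+\tau(q-p)\in F\text{ for all small }\tau>0\}
\]
arises from $F$ by deleting the facets visible from $q$. It equals $F$ if and only if $q\in F$, and then we call it closed. It does not change when $q$ is perturbed slightly.

\begin{lem}[{\cite[Theorem 3]{KV}}]\label{lem:KV}
If $F=F_1\cup\dots\cup F_N$ is a dissection and $q\in\aff F$ lies on no facet hyperplane of any $F_i$, then $\half qF=\half q{F_1}\uplus\dots\uplus\half q{F_N}$.
\end{lem}

\section{Products of Linear Factors}

\subsection{The subdivision operator}
The {\bf subdivision operator} is the linear map $\E\colon\R[n]\to\R[x]$ with $\E\binom nk=x^k$; see \cite{Wag,Bra}. If $\deg p\le d$, then
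\begin{equation}\label{eq:moebius}
\sum_{n\ge0}p(n)\,t^n \ = \ \frac{h(t)}{(1-t)^{d+1}}\qquad\text{with}\qquad h(t) \ = \ (1-t)^d\,\E(p)\Big(\frac t{1-t}\Big).
\end{equation}
So $h$ is real-rooted whenever $\E(p)$ is. Evaluating on the basis $\binom nk$ shows that $\E((n+a)p)=T_a\E(p)$, where
\[
T_af \ := \ wf'+(x+a)f,\qquad w:=x(1+x).
\]
In particular, the operators $T_a=T_0+a$ commute.

\begin{lem}\label{lem:T}
Let $f\ne0$ be a real polynomial with all roots in $[-1,0]$.
\begin{enumerate}
\item[(i)] For every $a\in\R$ the polynomial $T_af$ is real-rooted, and its roots, listed in order, decrease weakly as $a$ increases. They lie in $[-1,0]$ if $0\le a\le1$, and also if $-1\le a\le 0$ and $f(0)=0$.
\item[(ii)] If the roots of $f$ are simple and lie in $(-1,0)$, and $0<a<1$, then the same holds for $T_af$, and $f$ strictly interlaces $T_af$.
\item[(iii)] We have $(T_0f)^2\ge f\cdot T_0^2f$ on $[-1,0]$.
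\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma_1,\dots,\gamma_k$ be the roots of $f$. Then
\[
W \ := \ \frac{T_af}f \ = \ x+a+\sum_j\frac{x(1+x)}{x-\gamma_j} \ = \ x+a+\sum_j\Big(x+1+\gamma_j+\frac{\gamma_j(1+\gamma_j)}{x-\gamma_j}\Big).
\]
Since $\gamma_j(1+\gamma_j)\le0$, the function $W$ increases strictly from $-\infty$ to $\infty$ on each of the intervals into which its poles divide $\R$. So it has one zero in each interval, and this zero decreases with $a$. The other roots of $T_af$ are those of $f$, with one copy of each pole of $W$ removed. If $\nu_0$ and $\nu_1$ are the multiplicities of $0$ and $-1$ as roots of $f$, then $W(0)=a+\nu_0$ and $W(-1)=a-1-\nu_1$. This gives (i) and (ii). For (iii) take $a=0$ and note that $f\cdot T_0^2f-(T_0f)^2=wW'f^2$.
\end{proof}

For $\ba\in\R^d$ put
\[
f_\ba \ := \ \E\big((n+a_1)\cdots(n+a_d)\big) \ = \ T_{a_1}\cdots T_{a_d}1\,,
\]
a polynomial of degree $d$ with leading coefficient $d!$. Call $\ba\in[-1,1]^d$ {\bf admissible} if all its entries are nonnegative or some entry is zero. In this case all roots of $f_\ba$ lie in $[-1,0]$, by Lemma~\ref{lem:T}(i), where we apply $T_0$ first if it occurs. We list them as $\xi(\ba)=(\xi_1(\ba)\le\dots\le\xi_d(\ba))$. Let $\ba^+$ and $\ba^-$ have the entries $\max(a_j,0)$ and $\min(a_j,0)$, and let $\one=(1,\dots,1)$.

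\begin{lem}\label{lem:shift}
If $\ba$ is admissible, then $\xi(\ba^+)\le\xi(\ba)\le\xi(\ba^-)$. Moreover, $\xi_d(\ba^-)=0$ and $\xi_j(\ba^-)=\xi_{j+1}(\one+\ba^-)$ for $j<d$.
\end{lem}

\begin{proof}
Pass from $\ba$ to $\ba^\pm$ by replacing nonzero entries by zero, one at a time. At each step the other $d-1$ entries form an admissible vector, so Lemma~\ref{lem:T}(i) gives the inequalities. The vector $\ba^-$ has a zero entry, so $p(n)=\prod_j(n+a_j^-)$ satisfies $\sum_{n\ge0} p(n)t^n=t\sum_{n\ge0} p(n+1)t^n$. By \eqref{eq:moebius} this means that $(1+x)f_{\ba^-}=xf_{\one+\ba^-}$.
\end{proof}

\subsection{Majorization}
For $\ba,\bb\in[0,1]^d$ write $\ba\trianglelefteq\bb$ if $\sum_j\theta(a_j)\le\sum_j\theta(b_j)$ for every test function $\theta$.

\begin{thm}\label{thm:major}
If $\ba\trianglelefteq\bb$, then $\xi(\bb)\le\xi(\ba)$.
\end{thm}

The case $\ba\le\bb$ is due to Br\"and\'en \cite[Theorem 4.6]{Bra}. We need the weaker hypothesis to compare summands of different dimensions. For instance, two tetrahedra and three triangles lead to $(\frac13,\frac13,\frac23,\frac23,1,1)\trianglelefteq(\frac12,\frac12,\frac12,1,1,1)$, and these vectors are not comparable entry by entry. The proof rests on two inequalities between the partial derivatives of a root.

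\begin{lem}\label{lem:three}
Let $0<c_1\le\dots\le c_d<1$ and let $\xi$ be a root of $f_\bc$. Put $\Phi_j:=f_{\bc\setminus j}(\xi)/f'_\bc(\xi)$, where $\bc\setminus j$ is $\bc$ without its $j$-th entry. Then all $\Phi_j$ are positive, and
\[
\min(\Phi_i,\Phi_l) \ \le \ \Phi_j \ \le \ \Phi_i+\Phi_l\qquad\text{for } i<j<l.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:T}(ii), $\xi$ is simple and $f_{\bc\setminus j}$ strictly interlaces $f_\bc$, so $\Phi_j>0$. Let $T$ be the product of the operators $T_{c_u}$ with $u\notin\{i,j,l\}$.

\textsc{Lower bound.} Put $\mu_e:=(T_0^eT1)(\xi)/f'_\bc(\xi)$ for $e=0,1,2$. Then $\mu_1^2\ge\mu_0\mu_2$ by Lemma~\ref{lem:T}(iii). We have $\Phi_j=\mu_2+(c_i+c_l)\mu_1+c_ic_l\mu_0$, and similarly for $\Phi_i$ and $\Phi_l$. Therefore
\[
\Phi_i-\Phi_j=(c_j-c_i)(\mu_1+c_l\mu_0),\qquad \Phi_l-\Phi_j=(c_j-c_l)(\mu_1+c_i\mu_0).
\]
If both differences were positive, then $\mu_1+c_l\mu_0>0>\mu_1+c_i\mu_0$, so $\mu_0>0$. This is impossible, because then
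\[
\mu_0\Phi_j \ = \ (\mu_0\mu_2-\mu_1^2)+(\mu_1+c_i\mu_0)(\mu_1+c_l\mu_0) \ < \ 0.
\]

\textsc{Upper bound.} Write $c=c_j$, $\alpha=c-c_i$, $\beta=c_l-c$, $\gamma=\alpha\beta$ and $\kappa=c(1-c)$. Then $0\le\gamma<\kappa$ and $\alpha+\beta<1$. We have
\[
(n+c_j)(n+c_l)-(n+c_i)(n+c_l)+(n+c_i)(n+c_j) \ = \ (n+c)^2+\gamma .
\]
Let $u$ be the image of this polynomial under $\E$, and let $v=f_{(c_i,c_j,c_l)}$. Then $Tv=f_\bc$, and $\Phi_i-\Phi_j+\Phi_l$ is the residue of $Tu/Tv$ at $\xi$.

We first show that $u$ strictly interlaces $v$. In the variable $y=x+c$ we have $w=y^2+(1-2c)y-\kappa$ and
\[
u \ = \ w+y^2+\gamma \ = \ 2y^2+(1-2c)y-(\kappa-\gamma),\qquad v \ = \ wu'+(y+\beta-\alpha)(u-\gamma)-\gamma y\,.
\]
So $u$ has two roots $y_-<0<y_+$, and its discriminant is
\[
D \ = \ 1-4\gamma+4(\kappa-\gamma) \ \ge \ (\alpha+\beta)^2-4\alpha\beta \ = \ (\beta-\alpha)^2 .
\]
At $y=y_\pm$ we have $w=-(y^2+\gamma)$ and $u'=\pm\sqrt D$, and hence
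\[
\mp v \ = \ y^2\sqrt D+2\gamma|y|+\gamma\big(\sqrt D\pm(\beta-\alpha)\big) \ > \ 0.
\]
Thus the cubic $v$ has one root in each of the three intervals cut out by $y_\pm$, as claimed.

It follows that $u/v$ has positive residues, so its imaginary part is negative on the open upper half-plane $\mathcal H$. Hence $v+\lambda u$ has no root in $\mathcal H$ for any $\lambda\in\mathcal H$. If a complex polynomial $g$ has no root in $\mathcal H$ and $0\le a\le1$, then neither has $T_ag$, because
\[
\frac{T_ag}{wg} \ = \ \frac{g'}g+\frac ax+\frac{1-a}{1+x}
\]
has negative imaginary part on $\mathcal H$. So $Tv+\lambda Tu$ has no root in $\mathcal H$ for any $\lambda\in\mathcal H$. In other words, $Tu/Tv$ maps no point of $\mathcal H$ into $\mathcal H$. Looking just above $\xi$, we see that its residue at $\xi$ is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:major}]
Sort $\ba$ and $\bb$ increasingly. The sum of the $k$ smallest entries of $\ba$ and the sum of its $k$ largest entries are
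\[
\max_{0\le z\le1}\Big(\sum_j\min(a_j,z)-(d-k)z\Big)\quad\text{and}\quad\min_{0\le z\le1}\Big(kz+\sum_j\max(a_j-z,0)\Big).
\]
By hypothesis both are at most the corresponding sums for $\bb$. So $D_k:=\sum_{j\le k}(b_j-a_j)$ satisfies $0\le D_k\le D_d$ for all $k$. We use only these inequalities. They survive the substitution $z\mapsto\varepsilon+(1-2\varepsilon)z$, so by continuity we may assume that all entries lie in $(0,1)$.

For $0\le\tau\le1$ the vector $\bc=\ba+\tau(\bb-\ba)$ is sorted. Each root $\xi$ of $f_\bc$ is simple, and thus a smooth function of $\tau$. Since $\partial f_\bc/\partial c_j=f_{\bc\setminus j}$,
\[
-\frac{d\xi}{d\tau} \ = \ \sum_{j}(b_j-a_j)\Phi_j \ = \ D_d\Phi_d-\sum_{j<d}D_j(\Phi_{j+1}-\Phi_j).
\]
Let $\Phi_p$ be the largest of the $\Phi_j$. The lower bound in Lemma~\ref{lem:three} gives $\Phi_1\le\dots\le\Phi_p\ge\dots\ge\Phi_d$. Therefore the right-hand side is at least $D_d(\Phi_1-\Phi_p+\Phi_d)$. This is nonnegative, trivially if $p\in\{1,d\}$, and by the upper bound in Lemma~\ref{lem:three} otherwise.
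\end{proof}

\subsection{Unimodality and real-rootedness}
Fix integers $d\ge d_1\ge\dots\ge d_m\ge1$, numbers $r_i\ge d_i$, and integers $\rho_i\ge0$ with sum $d$. A pair $(\mathbf k,\mathbf s)$ of vectors in $\Z^m$ is {\bf feasible} if
\begin{enumerate}
\item[(F1)] $0\le s_i\le k_i\le d_i$ for all $i$;
\item[(F2)] $k_1+\dots+k_i\le\rho_1+\dots+\rho_i$ for all $i$, with equality for $i=m$;
\item[(F3)] $k_i\le\rho_i$ whenever $s_i=0$.
\end{enumerate}

\begin{thm}\label{thm:algebra}
Let $p(n)$ be a nonnegative linear combination of the polynomials
\begin{equation}\label{eq:term}
\prod_{i=1}^m\binom{r_in+k_i-s_i}{k_i},\qquad(\mathbf k,\mathbf s)\text{ feasible}.
\end{equation}
Then the polynomial $h(t)$ in \eqref{eq:moebius} is real-rooted and satisfies \eqref{eq:peak}.
\end{thm}

\begin{proof}
The product \eqref{eq:term} is a positive multiple of $\prod_j(n+a_j)$, where $\ba$ consists of the $m$ blocks $\big((j-s_i)/r_i\big)_{1\le j\le k_i}$. This vector is admissible, since a block with $s_i\ge1$ contains a zero. Let $\theta$ be a test function, and abbreviate $M_k=M_k(\theta)$ and $I=\int_0^1\theta$. We claim that
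\begin{equation}\label{eq:sandwich}
\sum_j\theta(a_j^+) \ \le \ \sum_i\rho_iM_{d_i} \ \le \ \sum_ik_iM_{d_i} \ \le \ \sum_j\theta(1+a_j^-).
\end{equation}

A block with $s_i=0$ contributes at most $\sum_{j\le k_i}\theta(j/d_i)\le k_iM_{d_i}$ to the first sum. A block with $s_i\ge1$ contributes at most $\sum_{j\le k_i}\theta((j-1)/k_i)\le k_iI$. By (F3) and $M_{d_i}\ge I$, the first sum is therefore at most
\[
dI+\sum_{i:\,s_i=0}k_i(M_{d_i}-I) \ \le \ dI+\sum_i\rho_i(M_{d_i}-I) \ = \ \sum_i\rho_iM_{d_i}.
\]
The second inequality follows from (F2) by partial summation, because $M_{d_1}\le\dots\le M_{d_m}$ by Lemma~\ref{lem:riemann}. For the third, the $j$-th entry in block $i$ of $\one+\ba^-$ is at least $1-(k_i-j)/d_i$. These are the $k_i$ largest of the numbers $1/d_i,\dots,d_i/d_i$, so the block contributes at least $k_iM_{d_i}$. This proves \eqref{eq:sandwich}.

The second term in \eqref{eq:sandwich} does not depend on $(\mathbf k,\mathbf s)$. So if $\ba$ and $\bb$ come from any two feasible pairs, then $\ba^+\trianglelefteq\one+\bb^-$. Lemma~\ref{lem:shift} and Theorem~\ref{thm:major} give, for $j<d$,
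\[
\xi_j(\bb) \ \le \ \xi_j(\bb^-) \ = \ \xi_{j+1}(\one+\bb^-) \ \le \ \xi_{j+1}(\ba^+) \ \le \ \xi_{j+1}(\ba).
\]
By Lemma~\ref{lem:common}, $\E(p)$ is real-rooted, and hence so is $h$.

It suffices to prove \eqref{eq:peak} for a single product, for which $h$ is a positive multiple of $\prod_j((1+\xi_j(\ba))t-\xi_j(\ba))$. Let $\bc=(j/d-1)_{1\le j\le d}$. Since $M_{d_i}\ge M_d$, the last inequality in \eqref{eq:sandwich} gives $\one+\bc\trianglelefteq\one+\ba^-$. Also $\ba^+\trianglelefteq\one$. By Lemma~\ref{lem:shift} and Theorem~\ref{thm:major},
\[
\xi(\one) \ \le \ \xi(\ba) \ \le \ \xi(\bc).
\]
The numerator belonging to $\one$ is the Eulerian polynomial. It is palindromic and unimodal of degree $d-1$, so its coefficients are positive and weakly increasing up to index $\lfloor d/2\rfloor$. The vector $\bc$ corresponds to $\binom{dn}d$. For $1\le i\le d$, the $i$-th coefficient of its numerator is the coefficient of $z^{d(i-1)}$ in $(1+z+\dots+z^{d-1})^{d+1}$. This polynomial is palindromic and unimodal of degree $d^2-1$, so these coefficients are positive and weakly decreasing from $i=\lfloor d/2\rfloor+1$ on. Now \eqref{eq:peak} follows from Lemma~\ref{lem:ratio}.
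\end{proof}

\section{Geometry}\label{sec:geometry}

Let $H=\half qF$ be a half-open lattice polytope of dimension $k$, translated so that $F\subset L(F)$. We call $H$ {\bf $r$-divisible} if there is a finite list of triples $(A,c,s)$ such that
\begin{equation}\label{eq:divisible}
\psi(nH) \ = \ \sum_{(A,c,s)}c\,\psi(A)\binom{rn+k-s}k
\end{equation}
for all $n\ge1$ and all valuations $\psi$ on $L(F)$. Here $A\subset L(F)$ is a lattice set, $c\ge0$, and $s\in\{0,\dots,k\}$, where $s=0$ is allowed only if $H$ is closed. Points are $r$-divisible for all $r$. In the next two subsections we identify the lattice in $L(F)$ with $\Z^k$.

\subsection{Half-open simplices}
Let $\sigma\subset\R^k$ be a lattice simplex with vertices $v_0,\dots,v_k$, and let $q$ be generic. Put $I_j=(0,1]$ if the $j$-th barycentric coordinate of $q$ is negative, and $I_j=[0,1)$ otherwise. The second case occurs at least once. Following \cite{JS18}, consider the partially open hypersimplices
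\[
A_{\sigma,s} \ := \ \Big\{\sum_{j=0}^k\lambda_jv_j:\ \lambda_j\in I_j,\ \sum_j\lambda_j=s\Big\},\qquad 0\le s\le k.
\]
They are lattice sets, and $A_{\sigma,0}$ is empty unless $q\in\sigma$. Each coefficient of a point $\sum_j\lambda_jv_j$ of $n\,\half q\sigma$, where $\sum_j\lambda_j=n$, is uniquely the sum of an element of $I_j$ and a nonnegative integer. So $n\,\half q\sigma$ is a disjoint union of lattice translates of the $A_{\sigma,s}$, and counting them gives
\begin{equation}\label{eq:simplex}
\psi(n\,\half q\sigma) \ = \ \sum_{s=0}^k\psi(A_{\sigma,s})\binom{n+k-s}k .
\end{equation}

\begin{cor}\label{cor:dilate}
If $Q$ is a lattice polytope and $r\ge1$ an integer, then every half-open face of $rQ$ is $r$-divisible.
\end{cor}

\begin{proof}
Triangulate the corresponding face of $Q$, apply Lemma~\ref{lem:KV}, and use \eqref{eq:simplex} with $rn$ in place of $n$.
\end{proof}

\subsection{Polytopes with long edges}
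This subsection is needed only for Theorem~\ref{thm:edges}. By a {\bf box} we mean a $k$-dimensional lattice parallelepiped in $\R^k$ with one facet removed from each opposite pair.

\begin{lem}\label{lem:box}
Let $\omega=\psi([0,1)^k)$. Then $\psi(\Pi)=\omega\vol\Pi$ for every box $\Pi$, and $\sum_s\psi(A_{\sigma,s})=k!\,\omega\vol\sigma$.
\end{lem}

\begin{proof}
Opposite facets are lattice translates, so $\psi(\Pi)$ depends only on the generators $\pm u_1,\dots,\pm u_k$ of $\Pi$. It is unchanged when $u_1$ is replaced by $u_1+u_2$: cut the parallelogram spanned by $u_1,u_2$ into two half-open triangles and translate one of them. Hence $\psi(\Pi)$ depends only on the sublattice spanned by the $u_j$. By the Smith normal form we may take the $u_j$ to be multiples of the vectors of a basis of $\Z^k$, and the first claim follows by tiling. The second claim follows because the sets $A_{\sigma,s}-sv_0$ partition the box $\sum_{j\ge1}I_j\cdot(v_j-v_0)$.
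\end{proof}

\begin{prop}\label{prop:long}
Let $r\ge2$ be an integer. If $F$ is a lattice polytope of dimension $k\le r$ whose edges have lattice length at least $\ell:=(2r)^{2r+3}$, then every $\half qF$ is $r$-divisible.
\end{prop}

\begin{proof}
We may assume that $k\ge1$ and that $0$ is a vertex. Let $u_1,\dots,u_k$ be the primitive vectors along $k$ linearly independent edges at $0$, and let $\Gamma\subseteq\Z^k$ be the lattice they span. We use the $u_j$ as an orthonormal coordinate system. Then $F$ contains $\conv(0,\ell u_1,\dots,\ell u_k)$, and hence a ball of radius $\ell/(2k)$.

Call a unit cube $z+[0,1]^k$ with $z\in\Gamma$ \emph{good} if its closed circumscribed ball lies in the interior of $F$ and $q_j\notin[z_j,z_j+1]$ for all $j$. Good cubes are cells of the Delaunay subdivision of the set consisting of $F\cap\Gamma$ and the vertices of $F$. Triangulate the other cells into lattice simplices. After perturbing $q$, Lemma~\ref{lem:KV} partitions $\half qF$ into boxes, one for each good cube, and half-open simplices $\half q\sigma$. Let $G$ and $B$ be the total volumes of the boxes and of the simplices, and put $K=G/B$.

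A point $y\in F$ that lies in no good cube is within distance $\sqrt k$ of the boundary, or satisfies $|y_j-q_j|\le1$ for some $j$. Shrinking $F$ by the factor $1-2k^{3/2}/\ell$ towards the center of the ball shows that the points of the first kind make up a fraction at most $2k^{5/2}/\ell$ of $F$. In each coordinate direction $F$ has width at least $\ell$. Comparing $F$ with the double cone over a section, we see that each slab $|y_j-q_j|\le1$ contains a fraction at most $2k/\ell$ of $F$. Thus $B\le(4r^3/\ell)\vol F$. Using $(r+1)!\le2r^r$, we get
\begin{equation}\label{eq:K}
K \ \ge \ \frac\ell{4r^3}-1 \ \ge \ (2r)^{2r} \ \ge \ (k+1)!\,2^{k+1}r^k .
\end{equation}

By Lemma~\ref{lem:box}, the dilated boxes contribute $\omega Gn^k$ to $\psi(n\,\half qF)$, and $\sum_{\sigma,s}\psi(A_{\sigma,s})=k!\,\omega B$. Together with \eqref{eq:simplex} this gives
\[
\psi(n\,\half qF) \ = \ \sum_{\sigma,s}\psi(A_{\sigma,s})\,g_s(rn),\qquad g_s(y):=\binom{y/r+k-s}k+\frac{K\,y^k}{k!\,r^k}\,.
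\]
Write $g_s(y)=\sum_{u=0}^kc_u\binom{y+k-u}k$, so that $c_u=\sum_{i=0}^u(-1)^i\binom{k+1}ig_s(u-i)$. We have $c_0=0$ for $s\ge1$ and $c_0=1$ for $s=0$, and the terms with $s=0$ are absent unless $q\in F$. Let $u\ge1$. The second summand of $g_s$ contributes to $c_u$ a positive Eulerian number times $K/(k!\,r^k)$. The first summand has absolute value at most $k+1$ for $0\le y\le r$, so it contributes at least $-(k+1)2^{k+1}$. By \eqref{eq:K}, $c_u\ge0$.
\end{proof}

\subsection{Minkowski sums}
Let $R_1,\dots,R_m\subset\R^d$ be lattice polytopes whose sum $P$ is $d$-dimensional. Put $V_i=L(R_1)+\dots+L(R_i)$ and $\rho_i=\dim V_i-\dim V_{i-1}$, where $V_0=\{0\}$. The mixed subdivision below is classical \cite{Bet,HRS}, and half-open mixed subdivisions were used by Jochemko and Sanyal~\cite{JS17}. What we need in addition is property (iii). We obtain it by viewing the summands at widely different scales.

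\begin{prop}\label{prop:mixed}
There is a finite list of tuples $(H_1,\dots,H_m)$, where $H_i$ is a half-open face of $R_i$, such that
\begin{enumerate}
\item[(i)] $\R^d=L(H_1)\oplus\dots\oplus L(H_m)$ for each tuple;
\item[(ii)] for every $n\ge1$ the sets $nH_1+\dots+nH_m$ partition $nP$;
\item[(iii)] if $H_i$ is closed, then $\dim H_i\le\rho_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C\subset\R^d\times\R^m$ be the cone generated by the sets $R_i\times\{e_i\}$. It is full-dimensional, and its slice at $n\one\in\R^m$ is $nP$. Choose generic linear forms $\omega_1,\dots,\omega_m$ on $\R^d$, and consider the regular subdivision of $C$ obtained by lifting $(v,e_i)$ to height $\omega_i(v)$. A maximal cell is generated by sets $F_i\times\{e_i\}$, where for some linear form $\eta$ the face $F_i$ of $R_i$ minimizes $\omega_i-\eta$, and $\sum_iL(F_i)=\R^d$. This sum is direct. Indeed, if $\sum_iu_i=0$ with $u_i\in L(F_i)$ not all zero, then $\sum_i\omega_i(u_i)=\sum_i\eta(u_i)=0$. Genericity excludes this, as it suffices to exclude one such relation for each of finitely many tuples of faces. So the cell is the direct sum of the cones over the $F_i\times\{e_i\}$.

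Choose generic points $q_i\in\relint R_i$ and put
\[
q \ = \ \sum_{i=1}^m\varepsilon^i\,(q_i,e_i)\ \in\ C.
\]
Each facet equation of a cell is nonzero on some $(q_i,e_i)$, so it is nonzero on $q$ for all small $\varepsilon>0$. For a given maximal cell we can write $q=\sum_i\varepsilon^i(x_i,e_i)$ with unique $x_i\in\aff F_i$. Put $H_i=\half{x_i}{F_i}$. Since the cell is a direct sum, the slice at $n\one$ of the half-open cell with respect to $q$ is $nH_1+\dots+nH_m$. Thus (i) holds, and (ii) follows from Lemma~\ref{lem:KV}.

For (iii), suppose that $\dim F_i>\rho_i$. Then $L(F_i)\cap V_{i-1}\ne\{0\}$, since both spaces lie in $V_i$. So the projection $\pi$ onto $L(F_i)$ along the other $L(F_j)$ is nonzero on $L(R_l)$ for some $l<i$. Fix points $z_j\in F_j$. Applying $\pi$ to $\sum_j\varepsilon^j(x_j-z_j)=\sum_j\varepsilon^j(q_j-z_j)$ gives
\[
x_i-z_i \ = \ \sum_{j=1}^m\varepsilon^{j-i}\,\pi(q_j-z_j).
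\]
As $q_l$ is generic, $\pi(q_l-z_l)\ne0$, so the right-hand side has a pole at $\varepsilon=0$. Hence $x_i\notin F_i$ for small $\varepsilon$, and $H_i$ is not closed. There are finitely many cells, so one $\varepsilon$ works for all of them.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:edges}]
It suffices to prove Theorem~\ref{thm:edges}. After translating the summands, discarding points and restricting $\phi$ to $L(P)$, we may assume that $P\subset\R^d$ with $d\ge1$. Order the summands so that $d_1\ge\dots\ge d_m\ge1$. A lattice segment is a dilate with $r_i=1$. So by Corollary~\ref{cor:dilate} and Proposition~\ref{prop:long}, there are $r_i\ge d_i$ such that all half-open faces of $R_i$ are $r_i$-divisible.

By Proposition~\ref{prop:mixed}, $\phi(nP)$ is the sum of the numbers $\phi(nH_1+\dots+nH_m)$. Fix a tuple, let $k_i=\dim H_i$, and translate each $H_i$ into $L(H_i)$. By (i) and Section~\ref{sec:valuations}, we can apply \eqref{eq:divisible} to one summand at a time. We obtain
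\[
\phi(nH_1+\dots+nH_m) \ = \ \sum c_1\cdots c_m\,\phi(A_1+\dots+A_m)\prod_{i=1}^m\binom{r_in+k_i-s_i}{k_i},
\]
where $(A_i,c_i,s_i)$ runs through the list belonging to $H_i$. The coefficients are nonnegative by Theorem~\ref{thm:JS}. Each pair $(\mathbf k,\mathbf s)$ is feasible: (F1) is clear, (F2) holds because $L(H_1)\oplus\dots\oplus L(H_i)\subseteq V_i$, and (F3) follows from (iii), since $s_i=0$ occurs only for closed $H_i$. The resulting expression for $\phi(nP)$ holds for all $n\ge1$, and thus as an identity of polynomials. Theorem~\ref{thm:algebra} completes the proof.
\end{proof}

\begin{rem}\label{rem:peak}
For odd $d$, the inequalities \eqref{eq:peak} are those of Theorem~\ref{thm:BJM}. For even $d$ they also allow a peak at $d/2+1$, and this does occur: counting the points of $(\frac23,\frac23)+\Z^2$ in dilates of $\conv(0,2e_1,2e_2)$ gives $t+3t^2$. If all summands are segments, then $\ba^-=0$ in the proof of Theorem~\ref{thm:algebra}. We may then take $\bc=0$ there, whose numerator is $t$ times the Eulerian polynomial. This recovers Theorem~\ref{thm:BJM} in full.
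\end{rem}

\section{Optimality}\label{sec:optimal}

\subsection{Smaller dilation factors}
A real-rooted polynomial $h$ with nonnegative coefficients and $h_0=1$ is a product of factors $1+\lambda t$ with $\lambda\ge0$. It therefore satisfies
\begin{equation}\label{eq:exp}
h(1) \ \le \ \exp(h_1).
\end{equation}
Recall that $h^\phi(P)$ has $h_0=\phi(\{0\})$ and $h_1=\phi(P)-(d+1)h_0$, and that its value at $1$ is $d!$ times the coefficient of $n^d$ in $\phi(nP)$. Let $\Delta_k=\conv(0,e_1,\dots,e_k)$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $d=2k^2$, and split the coordinates of $\R^d$ into $2k$ blocks of size $k$, indexed by $j=\pm1,\dots,\pm k$. Place a copy of $\Delta_k$ in each block. The sum of their $r$-th dilates is $P=(r\Delta_k)^{2k}$. For a prime $p>k$, let $y\in\R^d$ have all entries in block $j$ equal to $j/p$. We work with the lattice $\Lambda=\Z^d+\Z y$, which contains $\Z^d$ with index $p$.

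We claim that $P\cap\Lambda=P\cap\Z^d$. Let $1\le g<p$. By Dirichlet's approximation theorem there is $1\le j\le k$ such that $jg/p$ is within $1/(k+1)$ of an integer. It is not an integer, so one of the numbers $\pm jg/p$ has fractional part at least $k/(k+1)$. In the corresponding block, every nonnegative vector in $gy+\Z^d$ has coordinate sum at least $k^2/(k+1)>k-1\ge r$. So it does not lie in $P$, which proves the claim.

Hence, with respect to $\Lambda$, the coefficient $h_1$ of the Ehrhart $h^\ast$-polynomial of $P$ does not depend on $p$, while $h(1)$ is proportional to $p$. For large $p$ this violates \eqref{eq:exp}. A linear isomorphism $\Lambda\to\Z^d$ yields the required simplices.
\end{proof}

For general valuations the same argument gives a necessary condition.

\begin{prop}\label{prop:cover}
Let $P\subset\R^d$ be a $d$-dimensional lattice polytope. If $h^\phi(P)(t)$ is real-rooted for every combinatorially positive $\phi$, then $P+\Z^d=\R^d$.
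\end{prop}

\begin{proof}
Suppose that $y\notin P+\Z^d$. For $M\ge0$ the valuation $\phi(Q)=|Q\cap\Z^d|+M|Q\cap(y+\Z^d)|$ is combinatorially positive by Theorem~\ref{thm:JS}. The coefficients $h_0=1$ and $h_1$ of $h^\phi(P)$ do not depend on $M$, whereas $h^\phi(P)(1)=(1+M)\,d!\vol P$. For large $M$ this violates \eqref{eq:exp}.
\end{proof}

If $r<k$, then no lattice translate of $r\Delta_k$ contains $\frac k{k+1}\one$. So a single summand below the bound can destroy real-rootedness, and together with Theorem~\ref{thm:main} we obtain a characterization.

\begin{cor}
Let $r_i,k_i\ge1$ be integers. The polynomial $h^\phi(r_1\Delta_{k_1}\times\dots\times r_m\Delta_{k_m})(t)$ is real-rooted for every combinatorially positive $\phi$ if and only if $r_i\ge k_i$ for all $i$.
\end{cor}

\subsection{Zonotopal summands}
We now prove Theorem~\ref{thm:cube}, which also shows that the converse of Proposition~\ref{prop:cover} is false.

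\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Let $d=4m$ and $M=4^m$. The only lattice points of the Reeve tetrahedron $S=\conv(0,e_1,e_2,(1,1,M))$ are its vertices. For $x\in\R^3$ put $x_4=x_1+x_2+x_3$ and
\[
\iota(x) \ = \ (x_1\one,\,x_2\one,\,x_3\one,\,x_4\one)\ \in\ (\R^m)^4 .
\]
Let $Q=\iota(S)$, $P=Q+[0,1]^d$ and $N(n)=|nP\cap\Z^d|$.

Let $z$ be a lattice point of $\iota(x)+[0,1]^d$ with $x\in S$. If block $j$ of $z$ is not constant, then $x_j$ is an integer. So if at least three blocks are not constant, $x$ is a vertex of $S$, and there are at most $4\cdot16^m$ such points $z$. In general, $z$ is determined by its block minima $u_j\in[x_j,x_j+1]$ and a $0/1$-vector in each block. We have $0\le u_1,u_2\le2$, $0\le u_3\le M+1$ and $-1\le u_4-u_3\le3$. So there are at most $45(M+2)\cdot6\cdot4^m$ points with at least two constant blocks. Altogether $N(1)=O(16^m)$.

On the other hand, $2S$ contains the points $x=(1,1,c)$ for $1\le c\le M$. Add to $\iota(x)$ any vector in $\{0,1,2\}^d$ that has a zero in every block. The resulting lattice points of $2P$ are distinct, since their block minima recover $x$. Thus $N(2)\ge4^m(3^m-2^m)^4$, which is asymptotic to $324^m$. Since $h_0=1$, $0\le h_1\le N(1)$ and $h_2\ge N(2)-(d+1)N(1)$, and since $16^2<324$, we get $h_1^2<h_0h_2$ for large $m$.
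\end{proof}

We have not determined the optimal bound in Theorem~\ref{thm:edges}. By Theorem~\ref{thm:sharp} it is at least $d_i$.

\begin{problem}
Does Theorem~\ref{thm:edges} hold as soon as all edges of each $R_i$ have lattice length at least $\dim R_i$?
\end{problem}

\end{document}
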